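\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\cl}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\NP}{\cl{NP}}
\newcommand{\PT}{\cl{P}}
\newcommand{\NE}{\cl{NE}}
\newcommand{\EXP}{\cl{EXP}}
\newcommand{\NEXP}{\cl{NEXP}}
\newcommand{\PSPACE}{\cl{PSPACE}}
\newcommand{\Ppoly}{\cl{P/poly}}
\newcommand{\ACz}{\ensuremath{\mathsf{AC}^0}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\pad}{\mathrm{pad}}

\newtheorem{theoremintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=(\roman*)}

\title{\NP-complete problems whose succinct versions\\ are not \NEXP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

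\begin{document}
\maketitle

\begin{abstract}
Our main result is an \NP-complete graph property that is not \NEXP-hard when graphs are given by Boolean circuits.
It needs no complexity assumption, and the property is definable in existential monadic second-order logic.
Thus the 1986 theorem of Papadimitriou and Yannakakis, which lifts \NP-hardness under projections to \NEXP-hardness, does not extend to all \NP-complete problems.

We also show that, under a standard circuit lower bound, the succinct version of an \NP-complete language can have any \NP-hard degree inside \NEXP.
Finally, all languages that are \PT-complete under logspace reductions have \EXP-hard succinct versions if and only if $\PT=\PSPACE$.
\end{abstract}

\section{Introduction}

This paper is about the price of compressing the input of a decision problem.
Galperin and Wigderson~\cite{GW83} proposed to describe a graph by a circuit that computes its adjacency relation.
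They found that very simple properties become \NP-hard in this format.
Papadimitriou and Yannakakis~\cite{PY86} then proved that the usual \NP-complete properties become \NEXP-complete, and their theorem has been a standard source of \NEXP-complete problems ever since.

That theorem has a hypothesis: SAT must reduce to the property by a \emph{projection}, a reduction in which each output bit is computed locally.
The later conversion lemmas of Balc\'azar, Lozano and Tor\'an~\cite{BLT92} and of Veith~\cite{Vei98} also require local reductions.
The hypothesis holds for all the familiar \NP-complete problems (see~\cite[Theorem~2.1]{Wil11} and the discussion around it), and it is often omitted when the theorem is quoted.
To our knowledge, it has remained open whether it can be removed:
\begin{center}
\emph{Is the succinct version of every \NP-complete problem \NEXP-hard?}
\end{center}
The answer is no.

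\begin{theoremintro}\label{t:main}
There is an \NP-complete graph property, definable in existential monadic second-order logic, whose succinct version is not \NEXP-hard.
\end{theoremintro}

Hardness refers to polynomial-time many-one reductions, and the formal version is Theorem~\ref{thm:main}.
The answer is still no if all graphs must have $2^n$ vertices, or if logspace reductions are used throughout (Section~\ref{sec:conventions}).

Several earlier results come close.
Succinct versions of polynomially equivalent problems need not be polynomially equivalent~\cite{GW83}.
Das, Scharpfenecker and Tor\'an~\cite{DST17} found problems with no exponential blow-up when circuits are replaced by CNF or DNF formulae; we keep arbitrary circuits.
Agrawal, Allender, Impagliazzo, Pitassi and Rudich~\cite{AAIPR01} built an \NP-complete set that is not complete under \ACz{} reductions.
Such a set escapes the hypothesis of~\cite{PY86}, but this alone does not limit the complexity of its succinct version.

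The closest work is that of Murray and Williams~\cite{MW17} and of Allender, Holden and Kabanets~\cite{AHK17} on circuit minimization and related problems.
They use the fact that a succinctly described word has low complexity in order to rule out reductions, or to derive lower bounds from them.
We use the same fact, but for problems that are provably \NP-complete.
We also borrow a technique of Gamard, Goubault-Larrecq, Guillon, Ohlmann, Perrot and Theyssier~\cite[Section~7]{GGG26}.
They choose a sentence whose spectrum avoids the sizes that reductions produce, and they solve the remaining small instances directly.
Their spectrum is extremely sparse and their conclusion is conditional.
Ours has to be dense enough to preserve \NP-hardness, and we obtain it from resource-bounded Kolmogorov complexity~\cite{Har83}.

\paragraph{Contributions.}
Theorem~\ref{t:main} is the main one.
Its proof is short, and it exploits the uniformity of reductions.
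One may therefore ask whether the succinct version can actually be easy.
The hypothesis used by Impagliazzo and Wigderson~\cite{IW97} to derandomize \cl{BPP} gives a complete answer.

\begin{theoremintro}\label{t:degrees}
Assume that some language in \cl{E} requires circuits of size $2^{\Omega(\ell)}$ at all large lengths~$\ell$.
Then every \NP-hard language in \NEXP{} is polynomial-time equivalent to the succinct version of an \NP-complete language.
In particular, a language and its succinct version can both be \NP-complete.
\end{theoremintro}

The last sentence of this theorem is close in spirit to~\cite{MW17,AHK17}.
Proposition~\ref{prop:necessary} explains why an assumption appears.

The analogous question has been asked for \PT-complete problems, where completeness is defined by logspace reductions (see the online discussion~\cite{UQ}).
Here the answer is equivalent to a classical separation.

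\begin{theoremintro}\label{t:weak}\
\begin{enumerate}
\item All languages that are \PT-complete under logspace reductions have \EXP-hard succinct versions if and only if $\PT=\PSPACE$.
\item All languages that are \PT-complete under uniform \ACz{} reductions have \EXP-hard succinct versions if and only if $\PT=\NP$.
\end{enumerate}
\end{theoremintro}

\paragraph{Contents.}
Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:stmt} states the main result precisely and outlines its proof.
The proof occupies Sections~\ref{sec:numbers} and~\ref{sec:sentence}.
Section~\ref{sec:conventions} treats other conventions and other complexity classes.
Theorems~\ref{t:degrees} and~\ref{t:weak} are proved in Sections~\ref{sec:degrees} and~\ref{sec:weak}.
The last section lists what remains open.

\section{Definitions}\label{sec:def}

\paragraph{Succinct representations.}
Graphs are finite, simple and undirected.
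We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$.
A \emph{graph property} is a class of graphs closed under isomorphism.
As a decision problem, it takes an adjacency matrix as input.

Let $C$ be a Boolean circuit with $2n$ inputs, and let $N\le 2^n$ be a positive integer written in binary.
The pair $(N,C)$ \emph{represents} the graph $G(N,C)$ on $\{0,\dots,N-1\}$ in which $u<v$ are adjacent exactly when $C(u,v)=1$.
Likewise, if $C$ has $n$ inputs and $0\le N\le 2^n$, then $(N,C)$ represents the word $w(N,C)=C(0)C(1)\cdots C(N-1)$.
The \emph{succinct versions} of a graph property $\Pi$ and of a language $L$ are
\[
\Succ(\Pi)=\{(N,C)\mid G(N,C)\in\Pi\},\qquad
\Succ(L)=\{(N,C)\mid w(N,C)\in L\}.
\]
Malformed inputs are rejected.
We write $|C|$ for the length of the encoding of $C$, which is at least its number of inputs and gates.
Every problem reduces in polynomial time to its succinct version, by a circuit that lists the input bit by bit.

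\paragraph{Classes and reductions.}
The letter $m$ denotes the length of the input of a reduction.
We use $\cl{E}=\cl{DTIME}(2^{O(m)})$ and $\NE=\cl{NTIME}(2^{O(m)})$, while \EXP{} and \NEXP{} allow time $2^{m^{O(1)}}$.
The nondeterministic time hierarchy theorem~\cite{SFM78} gives
\begin{equation}\label{eq:hierarchy}
\NE\subseteq\cl{NTIME}(2^{m^2})\subsetneq\NEXP .
\end{equation}
Reductions are many-one, and they run in polynomial time unless another bound is given.
An \emph{\cl{E}-reduction} runs in time $2^{O(m)}$; its output may be that long.
A \emph{uniform \ACz{} reduction} is a map $g$ of polynomial output length with the following property.
Given $i$, the $i$-th symbol of $g(x)$, or the fact that there is none, can be determined by a random-access alternating machine in time $O(\log|x|)$ with a bounded number of alternations.

\paragraph{Logic and spectra.}
A \emph{monadic \NP{} sentence} has the form $\exists X_1\cdots\exists X_r\,\theta$, where the $X_i$ range over sets of vertices and $\theta$ is first-order.
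Its models form a property in \NP.
The \emph{spectrum} of a sentence is the set of sizes of its finite models.
We need the following theorem of Jones and Selman~\cite{JS74} and Fagin~\cite{Fag74}.

\begin{thm}\label{thm:spectra}
A set of positive integers is the spectrum of a first-order sentence over a finite relational signature if and only if the set of its binary expansions is in \NE.
\end{thm}

\paragraph{A universal machine.}
Machines are multitape Turing machines with a read-only input tape and a write-only output tape.
We fix a deterministic machine $U$ with the following standard property.
For every deterministic machine $M$ there are a word $\pi_M$ and a constant $c_M$ such that, if $M$ halts on $y$ after $t$ steps using $\sigma$ work cells, then $U$ halts on $\pi_My$ with the same output, after at most $c_M(t+|y|+1)^2$ steps and using at most $c_M(\sigma+|y|+1)$ work cells.
Inputs of $U$ are called \emph{programs}.
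Integers are printed in binary, and logarithms are in base two.

\section{Statement of the main result and proof outline}\label{sec:stmt}

\begin{thm}\label{thm:main}
There is a monadic \NP{} sentence whose models form an \NP-complete graph property $\Pi$ such that the languages \cl{E}-reducible to $\Succ(\Pi)$ are exactly those in \NE.
In particular, $\Succ(\Pi)$ is not \NEXP-hard.
\end{thm}

The second sentence follows from the first and~\eqref{eq:hierarchy}.
The languages \cl{E}-reducible to $\Pi$ itself are also those in \NE.
So, for these reductions, succinct inputs add no power at all.

\paragraph{Proof outline.}
We take 3-colorability and allow only certain numbers of vertices.
The allowed sizes have to meet two requirements.

First, a polynomial-time algorithm must be able to find an allowed size close to any given one, so that the property stays \NP-hard.
Such an algorithm has time polynomial in the size $N$ itself.

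Second, a reduction to the succinct version must be unable to print a large allowed size.
On an input of length $m$, the number $N$ that it prints has a description of $m+O(1)$ bits.
If $\log N$ is much larger than $m$, then this description is short, and it can be decoded in time polynomial in $N$.

Hence we allow only sizes that have no such description.
They are abundant and easy to find (Section~\ref{sec:numbers}).
By Theorem~\ref{thm:spectra}, a sentence can enforce them, up to a fixed polynomial change of size (Section~\ref{sec:sentence}).
Every positive instance produced by a reduction then represents a graph with only $2^{O(m)}$ vertices, which an \NE{} machine can write down and test.

\section{Numbers that reductions cannot print}\label{sec:numbers}

\begin{defi}
Let $N\ge1$.
An integer $e$ is \emph{$N$-compressible} if, on some program of length less than $\frac12\log N$, the machine $U$ prints $e$ and halts within $N^7$ steps.
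A positive integer $s$ is \emph{incompressible} if it is not $s$-compressible.
\end{defi}

\begin{prop}\label{prop:numbers}\
\begin{enumerate}
\item Fewer than $2\sqrt N$ integers are $N$-compressible, and they can be listed in time polynomial in~$N$.
\item For every $h\ge8$, some integer in $[h,2h]$ is incompressible.
\item For every deterministic machine $M$ and every constant $a$, there is a constant $c$ with the following property.
Let $y$ be a word of length $m$, and let $N\ge 2^{c(m+1)}$.
If $M$ prints $e$ on input $y$ and halts within $2^{a(m+1)}N^2$ steps, then $e$ is $N$-compressible.
\end{enumerate}
\end{prop}

\begin{proof}
There are fewer than $2\sqrt N$ programs of length less than $\frac12\log N$.
Running each of them for $N^7$ steps proves (i).

If $s\le2h$ is $s$-compressible, then it is $2h$-compressible.
By (i), this happens for fewer than $2\sqrt{2h}\le h$ values of $s$, which proves (ii).

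For (iii), choose $c\ge a$ such that $c>2(|\pi_M|+1)$ and $2^c\ge4c_M$.
The program $\pi_My$ has length
\[
|\pi_M|+m\le(|\pi_M|+1)(m+1)<\tfrac c2(m+1)\le\tfrac12\log N .
\]
The machine $M$ halts within $N^3$ steps, and $m+1\le N^3$.
So $U$ prints $e$ and halts within $c_M(2N^3)^2\le N^7$ steps.
\end{proof}

\section{A sentence with prescribed sizes}\label{sec:sentence}

The next proposition combines 3-colorability with a restriction on the number of vertices.

\begin{prop}\label{prop:sentence}
Let $S$ be a set of positive integers whose binary expansions form a language in \NE.
There are an integer $k\ge1$, a monadic \NP{} sentence $\varphi$, and a polynomial-time map $H\mapsto H^+$ on graphs such that:
\begin{enumerate}
\item every model of $\varphi$ has $s+(k+1)s^k$ vertices for some $s\in S$;
\item if $|H|\in S$, then $H^+\models\varphi$ if and only if $H$ is 3-colorable.
\end{enumerate}
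\end{prop}

\begin{proof}
By Theorem~\ref{thm:spectra}, $S$ is the spectrum of a relational first-order sentence $\psi$.
By repeating arguments, we may assume that all its relation symbols have the same arity $k\ge1$.

A \emph{frame} in a graph $G$ is a partition of its vertices into sets $X,T,P_1,\dots,P_k$, with $X\neq\emptyset$, that satisfies three conditions.
\begin{enumerate}[label=(F\arabic*)]
\item Every vertex of $T$ has exactly one neighbor in each $P_i$.
\item Every vertex of each $P_i$ has exactly one neighbor in $T$ and exactly one in $X$.
\item For $t\in T$, let $p_i(t)$ be the neighbor in $X$ of the neighbor of $t$ in $P_i$.
Then the map $p=(p_1,\dots,p_k)$ is a bijection from $T$ to $X^k$.
\end{enumerate}
These conditions are first-order in the sets $X,T,P_1,\dots,P_k$.
They imply $|P_i|=|T|=|X|^k$.

The sentence $\varphi$ says that $G$ is 3-colorable, and that there are a frame and a set $T_R\subseteq T$ for each relation symbol $R$ of $\psi$, such that $\psi$ holds in the structure with domain $X$ and relations $p(T_R)$.
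The last condition is first-order in these sets.
Indeed, it suffices to restrict the quantifiers of $\psi$ to $X$ and to replace each atom $R(x_1,\dots,x_k)$ by the statement that some $t\in T_R$ has $p_i(t)=x_i$ for all $i$.
Hence $\varphi$ is a monadic \NP{} sentence.
In any of its models we have $|X|\in S$, which gives (i).

To build $H^+$, start from $H$ and let $X=V(H)$.
Add a vertex $t$ for each tuple $(x_1,\dots,x_k)\in X^k$, and join $t$ to each $x_i$ by a path of length two whose middle vertex is new.
These middle vertices form the sets $P_i$ of a frame.
If $|H|\in S$, then $\psi$ has a model on $X$, so suitable sets $T_R$ exist.
It remains to note that $H^+$ is 3-colorable exactly when $H$ is.
A coloring of $H$ extends by coloring $T$ arbitrarily and then coloring the middle vertices, which have degree two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the set of incompressible integers.
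By Proposition~\ref{prop:numbers}(i), whether $s\in S$ can be decided in time polynomial in $s$, so the binary expansions of $S$ form a language in \cl{E}.
Apply Proposition~\ref{prop:sentence}, and let $\Pi$ be the class of models of $\varphi$.

We first check that $\Pi$ is \NP-hard.
Given a graph $H$, put $h=\max(|H|,8)$ and find in polynomial time an incompressible $s\in[h,2h]$.
Add isolated vertices to $H$ until it has $s$ vertices, and output $H^+$.
This reduces 3-colorability to $\Pi$.
By padding, every language in \NE{} is then \cl{E}-reducible to $\Pi$, and hence to $\Succ(\Pi)$.

Conversely, let $f$ be an \cl{E}-reduction from a language $A$ to $\Succ(\Pi)$.
Consider the following machine $M$.
On an input $y$ of length $m$, it computes $f(y)=(N,C)$.
It then finds by binary search the integer $s$ with $N=s+(k+1)s^k$, if there is one, and prints it.
Since $N$ has $2^{O(m)}$ bits, $M$ halts within $2^{a(m+1)}$ steps for some constant $a$.
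Let $c$ be given by Proposition~\ref{prop:numbers}(iii).

Suppose that $y\in A$.
Then $G(N,C)\in\Pi$, so $s$ exists and is incompressible.
Proposition~\ref{prop:numbers}(iii), applied with $s$ in the roles of both $e$ and $N$, shows that $s<2^{c(m+1)}$.
Therefore
\[
N\le(k+2)\,2^{kc(m+1)} .
\]
To decide $A$, compute $f(y)$ and reject if it is malformed or violates this bound.
Otherwise, write down $G(N,C)$ and run the \NP{} algorithm for $\Pi$ on it.
This takes nondeterministic time $2^{O(m)}$, so $A\in\NE$.
\end{proof}

\section{Other conventions and other classes}\label{sec:conventions}

Succinct graphs are often defined by a circuit alone, with vertex set $\{0,1\}^n$.
The number of vertices then carries too little information for the preceding proof, so we use the number of edges.
This version of the argument works in every nontrivial polynomial-time degree.

\begin{prop}\label{prop:edges}
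Let $A$ be a language such that neither $A$ nor its complement is empty.
There is a graph property $\Pi$ such that:
\begin{enumerate}
\item $\Pi$ reduces to $A$, and $A$ reduces to $\Pi$ by a map whose outputs have a power of two as their number of vertices;
\item every language that is \cl{E}-reducible to $\Succ(\Pi)$ is \cl{E}-reducible to $A$.
\end{enumerate}
\end{prop}

\begin{proof}
For a binary word $w=w_1\cdots w_r$, let $H_w$ be the disjoint union of cycles of lengths $2i+1+w_i$, for $1\le i\le r$.
A graph \emph{encodes} $w$ if deleting its components with at most two vertices leaves a copy of $H_w$.
A graph encodes at most one word, which can be found in polynomial time.
Let $\Pi$ consist of the graphs $G$ that encode a word of $A$ and for which $\|G\|$ is not $|G|$-compressible.
By Proposition~\ref{prop:numbers}(i), $\Pi$ reduces to $A$.

Given $w$, let $N$ be the least power of two with $N\ge\max(2|H_w|,128)$.
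By Proposition~\ref{prop:numbers}(i) again, we can find $j$ with $0\le j\le\lceil2\sqrt N\rceil$ such that $\|H_w\|+j$ is not $N$-compressible.
We have $2j\le4\sqrt N+2\le N/2$.
So we can add to $H_w$ exactly $j$ components that are single edges, and then isolated vertices, to reach $N$ vertices.
The resulting graph is in $\Pi$ if and only if $w\in A$.
This proves (i).

Let $f$ be an \cl{E}-reduction to $\Succ(\Pi)$.
A machine can compute $f(y)=(N,C)$ and count the edges of $G(N,C)$ within $2^{a(m+1)}N^2$ steps, for some constant $a$.
By Proposition~\ref{prop:numbers}(iii), there is a constant $c$ such that $f(y)\in\Succ(\Pi)$ implies $N<2^{c(m+1)}$.
When this bound holds, we write down $G(N,C)$ and apply the reduction from $\Pi$ to $A$.
Otherwise, we output a fixed word outside $A$.
This proves (ii).
\end{proof}

With $A=\SAT$, we obtain a property that is \NP-complete already on graphs with $2^n$ vertices, and whose succinct version is not \NEXP-hard.
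With a \PSPACE-complete $A$, all the languages in (ii) lie in $\cl{DSPACE}(2^{O(m)})$.
By the space hierarchy theorem, the succinct version of this \PSPACE-complete property is not \cl{EXPSPACE}-hard.

Some authors, for instance in~\cite{Pap94}, define all completeness notions by logspace reductions.
The answer to our question is the same.

\begin{prop}\label{prop:logspace}
There is a graph property $\Pi$, \NP-complete under logspace reductions, such that every language logspace-reducible to $\Succ(\Pi)$ is in \NE.
\end{prop}

\begin{proof}
Call $s$ \emph{space-compressible} if, on some program of length less than $\frac12\log s$, the machine $U$ prints $s$ and halts using at most $\log s$ work cells.
This can be decided in space $O(\log s)$: try every program, compare its output with $s$ as it is produced, and use a step counter to detect loops.
The count used for Proposition~\ref{prop:numbers}(ii) shows that, for $h\ge8$, some integer in $[h,2h]$ is not space-compressible.

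Let $\Pi$ consist of the 3-colorable graphs $G$ such that $|G|$ is not space-compressible.
It is in \NP.
Adding isolated vertices gives a logspace reduction from 3-colorability, which is \NP-complete under logspace reductions.

Let $f$ be a logspace reduction to $\Succ(\Pi)$, and let $M$ be a logspace machine that prints the first component $N$ of $f(y)$.
The program $\pi_My$ has length $m+O(1)$, and $U$ runs it using $O(m+1)$ work cells.
So there is a constant $c$ such that $N$ is space-compressible whenever $N\ge2^{c(m+1)}$.
Positive outputs of $f$ thus have $N<2^{c(m+1)}$, and we conclude as for Theorem~\ref{thm:main}.
\end{proof}

\section{Succinct versions of arbitrary complexity}\label{sec:degrees}

We now prove Theorem~\ref{t:degrees}.
Fix $Z\in\cl{E}$ and $\varepsilon>0$ such that, for all large $\ell$, deciding $Z$ on words of length $\ell$ requires circuits of size at least $2^{\varepsilon\ell}$.
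Let $z_\ell$ be the truth table of $Z$ at length $\ell$.
It has length $2^\ell$ and is computable in time $2^{O(\ell)}$.
Define
\[
L_0=\{\,z_\ell\,x10^j\mid \ell\ge1,\ x\in\SAT,\ |x10^j|=2^\ell\,\}.
\]

\begin{lem}\label{lem:hardprefix}
The language $L_0$ is \NP-complete.
Moreover, there is a constant $d$ such that $N\le(|C|+2)^d$ for all $(N,C)\in\Succ(L_0)$.
\end{lem}

\begin{proof}
Since $z_\ell$ is computable in time polynomial in its length, $L_0$ is in \NP.
For the same reason, $x\mapsto z_\ell\,x10^j$ is a reduction from SAT, where $\ell\ge1$ is least with $2^\ell>|x|$.

If $(N,C)\in\Succ(L_0)$, then $N=2^{\ell+1}$ for some $\ell$.
Setting all but the $\ell$ least significant inputs of $C$ to zero gives a circuit of size $O(|C|)$ with truth table $z_\ell$.
Hence $|C|=\Omega(N^\varepsilon)$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:degrees}]
Let $B$ be \NP-hard and decidable in nondeterministic time $O(2^{m^k})$.
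For a word $y$ of length $m$, let $N(y)$ be the integer with binary expansion $1\,y\,0\,1^{m^k+1}$.
It is odd and greater than $2^{m^k}$.
Given an integer in binary, we can decide in polynomial time whether it is of the form $N(y)$, and recover the unique such $y$.

Let $L_1$ consist of all words of length $N(y)$, for all $y\in B$, and put $L=L_0\cup L_1$.
The language $L_1$ is in \NP.
Its words have odd length, whereas those of $L_0$ have even length, as do all outputs of the reduction in Lemma~\ref{lem:hardprefix}.
So $L$ is \NP-complete.

The map $y\mapsto(N(y),C)$, where $C$ is a constant circuit with enough inputs, reduces $B$ to $\Succ(L)$.
For the other direction, consider a well-formed pair $(N,C)$.
\begin{itemize}
\item If $N=N(y)$ for some $y$, output $y$.
\item Otherwise, if $N\le(|C|+2)^d$, write down $w(N,C)$ and apply a reduction from $L$ to $B$, which exists because $B$ is \NP-hard.
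\item Otherwise $(N,C)\notin\Succ(L)$ by Lemma~\ref{lem:hardprefix}, and we output a fixed word outside $B$.\qedhere
\end{itemize}
\end{proof}

The next proposition shows that an unconditional example with a succinct version in \EXP{} would prove that $\EXP\not\subseteq\Ppoly$ or $\NEXP=\EXP$.
For a fixed $k$ and a word $y$ of length $m$, we write $\pad(y)=y\,1\,0^{2^{m^k}}$.

\begin{prop}\label{prop:necessary}
Assume that $\EXP\subseteq\Ppoly$.
If some \NP-hard language $L$ has $\Succ(L)\in\EXP$, then $\NEXP=\EXP$.
\end{prop}

\begin{proof}
Let $K\in\NEXP$.
For a suitable $k$, the language $\pad(K)$ is in \NP, so it reduces to $L$ by some map $g$.
Put $v_y=g(\pad(y))$.
The $i$-th bit of $v_y$ can be computed from $(y,i)$ in exponential time.
By the assumption, $v_y=w(|v_y|,C)$ for some circuit $C$ of size polynomial in $|y|$.
An exhaustive search finds such a $C$ in exponential time.
We then decide whether $y\in K$ by running the algorithm for $\Succ(L)$ on $(|v_y|,C)$, an input of polynomial length.
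\end{proof}

\section{Completeness under weaker reductions}\label{sec:weak}

This section proves Theorem~\ref{t:weak}.
We begin with the implications that follow the usual conversion argument~\cite{PY86,BLT92}.

\begin{prop}\label{prop:collapse}
Let $L$ be a language.
Suppose either that $L$ is \PT-hard under logspace reductions and $\PT=\PSPACE$, or that $L$ is \PT-hard under uniform \ACz{} reductions and $\PT=\NP$.
Then $\Succ(L)$ is \EXP-hard.
The same holds with \NP-hardness and \NEXP-hardness in place of \PT-hardness and \EXP-hardness.
\end{prop}

\begin{proof}
Let $K$ be in \EXP{} (or \NEXP).
Choose $k$ such that $\pad(K)$ is in \PT{} (or \NP), let $g$ be a reduction of the given kind from $\pad(K)$ to $L$, and put $v_y=g(\pad(y))$.
Any symbol of $\pad(y)$ can be computed in polynomial time from $y$ and its position.
Therefore the problem of determining the $i$-th symbol of $v_y$, or that there is none, is in \PSPACE{} in the first case and in the polynomial hierarchy in the second.
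In both cases it is in \PT{} by assumption.
So in polynomial time we can find $|v_y|$ by binary search and construct a circuit $C$ with $w(|v_y|,C)=v_y$.
The map $y\mapsto(|v_y|,C)$ is the required reduction.
\end{proof}

For the converse implications, we hide the answers to a hard problem inside every positive instance.
Let $\langle M\rangle$ be a self-delimiting code of a deterministic machine $M$, and let
\[
Y=\{\,\langle M\rangle\,x\,1\,0^j\mid M\text{ accepts }x\text{ within }j\text{ steps}\,\}\in\PT .
\]
Let $Z\in\PSPACE$, and choose $c\ge1$ such that $Z$ is decidable in space $O(m^c)$.
If $Z\in\NP$, choose $c$ such that $Z$ is also decidable in nondeterministic time $O(m^c)$.
Let $t_\ell$ be the word of length $2^\ell$ whose bit in position $i$ is $1$ exactly when the binary expansion of $i$ is $1w$, with $w\in Z$ and $|w|^c\le\ell$.
Define
\[
L_Z=\{\,t_\ell\,u\mid \ell\ge1,\ u\in Y,\ |u|=2^\ell\,\}.
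\]

\begin{lem}\label{lem:complete}
The language $L_Z$ is \PT-complete under logspace reductions.
If $Z\in\NP$, it is also \PT-complete under uniform \ACz{} reductions.
\end{lem}

\begin{proof}
Each bit of $t_\ell$ is computable in space $O(\ell)$, so $L_Z\in\PT$.
Let $M$ be a polynomial-time machine.
For an input $x$, let $\ell$ be $b$ times the length of the binary expansion of $|x|+2$, where $b$ is a constant.
Map $x$ to $t_\ell\langle M\rangle x10^j$, where $j$ is chosen so that this word has length $2^{\ell+1}$.
If $b$ is large enough, then $j$ exceeds the running time of $M$ on $x$.
The image is then in $L_Z$ if and only if $M$ accepts $x$.

Since $\ell=O(\log|x|)$, this map is computable in logarithmic space.
If $Z\in\NP$, a bit of $t_\ell$ can be determined in time $O(\ell)$ with a bounded number of alternations.
The other symbols require only the length of $x$, additions and comparisons of $O(\ell)$-bit numbers, and one access to $x$.
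So the map is then a uniform \ACz{} reduction.
\end{proof}

\begin{lem}\label{lem:extract}
If $\Succ(L_Z)$ is \EXP-hard, then $Z\in\PT$.
\end{lem}

\begin{proof}
We define a language $K$ that forces any reduction to produce long positive instances.
A word $y$ of length $m$ is \emph{outside} $K$ exactly when it has the form $\langle M\rangle1^j$ and the machine $M$, on input $y$, halts within $2^m$ steps with an output $(N,C)$ such that
\[
N\le2^m\quad\text{and}\quad(N,C)\in\Succ(L_Z).
\]
Since $L_Z\in\PT$, we have $K\in\EXP$.

Let $M$ compute a reduction $f$ from $K$ to $\Succ(L_Z)$.
Choose $m_0\ge|\langle M\rangle|$ such that $M$ halts within $2^m$ steps on all inputs of length $m\ge m_0$.
For such $m$, let $y_m$ be the word $\langle M\rangle1^j$ of length $m$.

If $y_m\notin K$, then $f(y_m)\in\Succ(L_Z)$ by the definition of $K$, which is impossible for a reduction.
Hence $y_m\in K$, and so $f(y_m)=(N,C)$ belongs to $\Succ(L_Z)$.
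The definition of $K$ now gives $N>2^m$.
Thus $w(N,C)$ begins with $t_\ell$ for some $\ell\ge m$.

Given a word $w$, take $m=\max(m_0,|w|^c,|w|+1)$ and compute $f(y_m)=(N,C)$.
Evaluate $C$ on the integer with binary expansion $1w$.
The result is $1$ if and only if $w\in Z$, and the computation takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
Proposition~\ref{prop:collapse} gives both ``if'' directions.
If $\PT\ne\PSPACE$, choose $Z\in\PSPACE\setminus\PT$.
If $\PT\neq\NP$, choose $Z\in\NP\setminus\PT$.
By Lemmas~\ref{lem:complete} and~\ref{lem:extract}, $L_Z$ is a counterexample of the respective kind.
\end{proof}

\begin{rem}
Suppose that some language in $\cl{DSPACE}(O(\ell))$ requires circuits of size $2^{\Omega(\ell)}$ at all large lengths, and replace $t_\ell$ by its truth table.
The resulting language is \PT-complete under logspace reductions, by the proof of Lemma~\ref{lem:complete}.
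The bound of Lemma~\ref{lem:hardprefix} applies to it with the same proof, so its succinct version is in \PT.
\end{rem}

\section{Discussion and future work}

Our examples are built for the purpose, and they do not affect any application of~\cite{PY86}.
They show that the locality of the reduction has to be checked in each application, since it cannot be replaced by \NP-completeness, even for a property defined by a monadic sentence.

We have not ruled out \NEXP-hardness under Turing reductions.
Doing so would require a new separation.
Indeed, the succinct version of an \NP-hard problem is \NP-hard, so it is \NEXP-hard under Turing reductions if $\NEXP=\PT^{\NP}$.
It would be interesting to know whether the assumption $\NEXP\neq\PT^{\NP}$ alone yields a counterexample for these reductions.

We also do not know whether Theorem~\ref{t:weak} holds with \NP{} and \NEXP{} in place of \PT{} and \EXP.
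Proposition~\ref{prop:collapse} gives one direction.
The proof of Lemma~\ref{lem:extract} does not carry over, because the language $K$ negates the answer to an instance of exponential size.

\end{document}
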